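# Large-time optimal observation of parabolic systems: corrected asymptotics, uniqueness and relaxation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We maximize the observability constant of a parabolic system over sets of prescribed measure. Mazari-Fouquer, Privat and Trélat stated that in large time this problem is governed by the first eigenspace alone, and that the maximizers converge to a level set. We show that both statements fail for the Dirichlet heat equation. We determine the true asymptotics for every operator in their class, and we prove that there is no relaxation gap at any horizon. For heat equations we prove that the maximizer is unique at every horizon, has full support, and converges exponentially, in a norm adapted to the problem, to the unique solution of a new limit problem. We also give an operator satisfying all their hypotheses for which no optimal set exists.

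## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^d$ be a bounded, smooth, connected open set. Let $-A$ generate a strongly continuous semigroup on $L^2(\Omega;\mathbb C^q)$, whose norm is written $\|\cdot\|$. We assume throughout:

**(H1)** There is an orthonormal basis of eigenfunctions $A\phi_j=\lambda_j\phi_j$, with $\operatorname{Re}\lambda_1\le\operatorname{Re}\lambda_2\le\dots\to+\infty$.

Let $\rho<\rho'$ be the two smallest values of $\operatorname{Re}\lambda_j$. Let $P$ be the orthogonal projection onto the modes with real part $\rho$, and put $\gamma_r(T)=\int_0^Te^{2rt}dt$. Fix $L\in(0,1)$ and define
$$\mathcal U=\Big\{a\in L^\infty(\Omega):0\le a\le1,\ \int_\Omega a=L|\Omega|\Big\},$$
$$Q_T(a;u)=\int_0^T\!\!\int_\Omega a\,|e^{-tA}u|^2,\qquad C_T(a)=\inf_{u\ne0}\frac{Q_T(a;u)}{\|e^{-TA}u\|^2}.$$
The shape problem and its relaxation have the values
$$\delta_T=\sup_{|\omega|=L|\Omega|}C_T(1_\omega),\qquad \bar\delta_T=\max_{a\in\mathcal U}C_T(a).$$
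The maximum exists because $\mathcal U$ is weak-\* compact and $C_T$, an infimum of continuous linear functionals, is upper semicontinuous. The same argument applies to the functionals $\sigma_1$ and $K$ below.

### 1.2 Previous results

Put $\sigma_1(a)=\min\{\int a|v|^2:v=Pv,\ \|v\|=1\}$ and $\sigma^*=\max_{\mathcal U}\sigma_1$. The main theorem of Mazari-Fouquer, Privat and Trélat [1, Theorem 1] states that, under (H1),
$$\bar\delta_T\sim\sigma^*\gamma_\rho(T)\qquad(T\to\infty).\tag{1}$$
It also states that the maximizers converge exponentially in $L^1$ to the maximizer $1_{\omega^*}$ of $\sigma_1$, under two further hypotheses. These are analyticity of the eigenfunctions (H2) and a nondegeneracy condition (H$_L$).

If $P$ has rank one, $\omega^*$ is a superlevel set of $|\phi_1|$. In that case (H$_L$) says that $\phi_1\in C^1(\overline\Omega)$ and that $\nabla|\phi_1|^2$ is bounded away from zero on $\partial\omega^*\cap\Omega$. All statements and numbering quoted from [1] are those of its arXiv version.

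The paper [1] leaves three questions open:

- Is $\delta_T=\bar\delta_T$?
- Are the maximizers characteristic functions?
- Does $C_T$ satisfy a quadratic $L^1$ stability estimate at a maximizer?

Other work treats different criteria. Privat, Trélat and Zuazua [2] obtain a unique optimal set for a randomized constant, in which the cross terms between modes are absent. Gimperlein and Waters [3] treat a restricted class of initial data. Guo, Xu and Yang [4] use a minimax formulation for a prescribed initial datum. Recent finite-dimensional results concern actuator design [5] and limits of rescaled Gramians [6]. I know of no correction or improvement of [1].

### 1.3 Formula (1) is false

Take the Dirichlet Laplacian on $(0,\pi)$, $L=1/2$, and $u=\sin x+\frac12\sin3x$. Then
$$\int_0^\infty|e^{-tA}u|^2dt=\tfrac12\sin^2x+\tfrac1{10}\sin x\sin3x+\tfrac1{72}\sin^23x.$$
The first two terms add up to $\frac45s-\frac25s^2$, an increasing function of $s=\sin^2x$. Their integral against $a\in\mathcal U$ is therefore largest for $a=1_{(\pi/4,3\pi/4)}$. Also,
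$$\max_{\mathcal U}\int a\sin^2x=\max_{\mathcal U}\int a\sin^23x=m_0:=\tfrac\pi4+\tfrac12.$$
Hence, for every $a\in\mathcal U$,
$$Q_T(a;u)\le\frac{m_0}2-\frac1{20}+\frac{m_0}{72}<0.95\,\frac{m_0}2.$$
Since $\|e^{-TA}u\|^2\ge\frac\pi2e^{-2T}$ and $\sigma^*=2m_0/\pi$, we get $\bar\delta_T<0.95\,\sigma^*e^{2T}/2$ for all $T$. This contradicts (1).

The error in [1] comes after its Lemma 3. The lower bound there involves the infimum of $(1-\nu)(1-\varepsilon)\gamma_{\rho'}(T)$ over $\varepsilon\in(\varepsilon_{\nu,T,L},1]$. This infimum is zero, but it is then replaced by the value at the left endpoint.

### 1.4 New results

**Theorem A.** *Assume only (H1).*

1. *For every $T>0$, $\delta_T=\bar\delta_T$.*

2. *Let $\rho>0$. Define*
$$K(a)=\inf_{\|Pu\|=1}Q_\infty(a;u),\qquad\kappa=\max_{\mathcal U}K\ge\frac L{2\rho},\qquad\theta=\min(\rho,\rho'-\rho).$$
*Then, for every $T>0$,*
$$0\le\kappa e^{2\rho T}-\delta_T\le\frac1{2\rho}+\frac{\kappa^2e^{4\rho T}}{L\gamma_{\rho'}(T)}.\tag{2}$$
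*In particular, $\delta_T=\kappa e^{2\rho T}\big(1+O(e^{-2\theta T})\big)$. If $P$ has rank one and $\phi_1\ne0$ a.e., then (1) holds if and only if $|\phi_1|$ is constant.*

3. *If $\rho=0$, let $Z=\operatorname{Ran}P$ and $n_T=T$. If $\rho<0$, let $Z=\operatorname{span}\{\phi_j:\operatorname{Re}\lambda_j<0\}$ and $n_T=1$. In both cases define*
$$K(a)=\min_{v\in Z,\ \|v\|=1}\ \lim_{T\to\infty}\frac1{n_T}\int_0^T\!\!\int_\Omega a|e^{tA}v|^2.$$
*Then $\delta_T/n_T\to\kappa:=\max_{\mathcal U}K>0$.*

*In all cases, every weak-\* cluster point of maximizers of $C_T$, as $T\to\infty$, maximizes $K$.*

When $\rho>0$, the higher modes of $u$ are unconstrained in the definition of $K$. They contribute at leading order, and this is what (1) misses.

By a **heat operator** we mean $A=-\Delta+V$, with $q=1$ and $\lambda_1>0$, where $V\in C^\infty(\overline\Omega)$ is nonnegative and real-analytic in $\Omega$. The boundary condition is either Dirichlet or $\partial_ny+\beta y=0$ with a constant $\beta\ge0$. This includes the Dirichlet and Robin examples of [1].

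For such operators $\lambda_1$ is simple, $\phi_1>0$, and $\theta=\min(\lambda_1,\lambda_2-\lambda_1)$. It suffices to consider real functions. Let $X$ be the completion of $L^2$ for the norm
$$\|u\|_X^2=Q_\infty(1;u)=\sum_j\frac{\langle u,\phi_j\rangle^2}{2\lambda_j}.$$
In the Dirichlet case $X=H^{-1}(\Omega)$. For $h\in L^\infty$ and $u\in X$, put
$$G_hu=\int_0^\infty e^{-tA}\big(h\,e^{-tA}u\big)dt.$$

**Theorem B.** *Let $A$ be a heat operator.*

1. *For every $T>0$, $C_T$ has a unique maximizer $a_T$ in $\mathcal U$. The functional $K$ has a unique maximizer $a_\infty$. None of these functions vanishes a.e. on a nonempty open subset of $\Omega$.*

2. *As $T\to\infty$, $a_T\rightharpoonup a_\infty$ weak-\*. The infimum defining $K(a_\infty)$ is attained at some $f\in X$ with $\langle f,\phi_1\rangle=1$. Put $\Psi=\int_0^\infty(e^{-tA}f)^2dt$. There is $\mu>0$ such that $a_\infty=1$ a.e. on $\{\Psi>\mu\}$, $a_\infty=0$ a.e. on $\{\Psi<\mu\}$, and*
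$$N(h)=\int_\Omega|\Psi-\mu|\,|h|+\|G_hf\|_{H^1}$$
*is a norm on $L^\infty(\Omega)$. For some $c>0$,*
$$\kappa-K(a)\ge c\,N(a-a_\infty)^2\quad(a\in\mathcal U),\qquad N(a_T-a_\infty)=O(e^{-\theta T}).\tag{3}$$
*In particular, $\int(a_T-a_\infty)\psi=O(e^{-\theta T})$ for every $\psi$ in a dense subspace of $L^1(\Omega)$.*

3. *For the Dirichlet Laplacian, let $P_2$ be the projection onto $\ker(A-\lambda_2)$. Then*
$$\delta_T=\kappa e^{2\lambda_1T}-\frac1{2\lambda_1}\int_\Omega a_\infty\phi_1^2-\kappa\|P_2f\|^2e^{(4\lambda_1-2\lambda_2)T}+o\big(1+e^{(4\lambda_1-2\lambda_2)T}\big).$$
*So the exponent $2\theta$ in Theorem A is optimal whenever $\lambda_2\ge2\lambda_1$, for example on an interval.*

No hypothesis like (H$_L$) is needed. By part 1, a set whose complement in $\Omega$ has an interior point is never optimal. If $\phi_1$ is nonconstant, then $\omega^*$ is such a set, so $a_T$ does not converge to $1_{\omega^*}$, even weakly.

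**Theorem C.** *Let $A=-\partial_x^2+1+\alpha\cos x$ on $(0,\pi)$, with Neumann conditions. There are $\alpha_0,T_0>0$, depending on $L$, such that the following holds for $0<\alpha<\alpha_0$. The operator $A$ satisfies (H1), (H2) and (H$_L$), and for $T\ge T_0$,*
$$\frac L2\le a_T\le\frac{1+L}2,\qquad\|a_T-a_\infty\|_{L^\infty}\le Ce^{-2\theta T}.$$
*For these $T$ no measurable set attains $\delta_T$, and no estimate $C_T(a_T)-C_T(a)\ge c\|a-a_T\|_{L^1}^2$ with $c>0$ holds on $\mathcal U$.*

Theorem A answers the first question of §1.2 positively. Theorem C shows that the other two have negative answers under the hypotheses of [1].

For a general heat operator, I do not prove that $a_T\to a_\infty$ in $L^1$. Nor do I exclude that $a_T$ is the indicator of a dense measurable set.

## 2. Proof of Theorem A

Write $y(t)=e^{-tA}u$. We repeatedly mix a density with the constant $L$, a device taken from [1].

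### 2.1 There is no relaxation gap

Fix $T$. For $\Lambda>0$, let $\Pi_\Lambda$ project onto the finitely many modes with $\operatorname{Re}\lambda_j\le\Lambda$.

Lyapunov's convexity theorem says that, for a measurable $b:\Omega\to[0,1]$ and finitely many $g_i\in L^1$, there is a set $\omega$ with $\int_\omega g_i=\int bg_i$ for all $i$. So there is a set $\omega(b,\Lambda)$ of measure $\int b$ such that $\int_{\omega(b,\Lambda)}|v|^2=\int b|v|^2$ for all $v\in\operatorname{Ran}\Pi_\Lambda$. By the triangle inequality,
$$\|\sqrt b\,v\|\le\|1_{\omega(b,\Lambda)}v\|+2\|(1-\Pi_\Lambda)v\|\qquad(v\in L^2).\tag{4}$$

**Step 1: small observing sets.** We claim that for $\tau\in(0,T)$ and $\eta\in(0,1)$ there are a set $\omega_0$ and a constant $C$ with
$$|\omega_0|\le\eta|\Omega|,\qquad\|y(\tau)\|\le C\,Q_\tau(1_{\omega_0};u)^{1/2}\quad\text{for all }u.\tag{5}$$
The proof is an iteration of Lebeau–Robbiano type [7]. For related results on weakly dissipative equations, see [8].

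Put $t_k=2^{-k}\tau$, $b_k=2^{-k}\eta$ and $M=\max(1,e^{-\rho T})$. Choose $\Lambda_k$ so large that $2Mb_k^{-1/2}e^{-\Lambda_kt_k/2}\le\frac14$, and set $\omega_0=\bigcup_{k\ge1}\omega(b_k,\Lambda_k)$. For $t\in[\frac32t_k,2t_k]$, (4) gives
$$\|y(t_{k-1})\|\le M\|y(t)\|\le Mb_k^{-1/2}\|1_{\omega_0}y(t)\|+\tfrac14\|y(t_k)\|.$$
Averaging in $t$, we find
$$\|y(t_{k-1})\|\le C2^kQ_\tau(1_{\omega_0};u)^{1/2}+\tfrac14\|y(t_k)\|,$$
with $C$ independent of $k$. Since $\|y(t_k)\|\le M\|u\|$, iteration proves (5).

**Step 2: from densities to sets.** Let $a$ maximize $C_T$. For $0<\varepsilon<\frac12$ and $0<\tau<T/4$, put
$$b=(1-2\varepsilon)a+\varepsilon L,\qquad T'=T-2\tau.$$
Take $\omega_0$ from Step 1 with $\eta=\varepsilon L$. Since $\int b=(1-\varepsilon)L|\Omega|$, there is a set $\omega\supset\omega_0\cup\omega(b,\Lambda)$ of measure $L|\Omega|$.

For $t\ge2\tau$ we have $\|(1-\Pi_\Lambda)y(t)\|\le e^{-\Lambda\tau}\|y(\tau)\|$. So (4) and (5) give
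$$C_{T'}(b)^{1/2}\|y(T)\|\le\Big(\int_{2\tau}^T\!\int_\Omega b|y|^2\Big)^{1/2}\le(1+Ce^{-\Lambda\tau})\,Q_T(1_\omega;u)^{1/2},$$
with $C$ independent of $\Lambda$. Letting $\Lambda\to\infty$ yields $\delta_T\ge C_{T'}(b)$.

**Step 3: recovering the lost time.** Put $r_j=\operatorname{Re}\lambda_j$ and $u_j=\langle u,\phi_j\rangle$. Then
$$\begin{aligned}Q_{T'}(a;u)&\ge\bar\delta_T\|y(T)\|^2-\int_{T'}^T\|y\|^2dt\\&\ge\bar\delta_T\|y(T')\|^2-\sum_j|u_j|^2(1+2\bar\delta_T|r_j|)\int_{T'}^Te^{-2r_jt}dt.\end{aligned}$$
There is a constant $C'$, independent of $\tau$, such that
$$(1+2\bar\delta_T|r|)\max_{t\in[T/2,T]}e^{-2rt}\le C'\int_0^{T/2}e^{-2rt}dt\qquad\text{for all }r\ge\rho.$$
The sum is therefore at most $2C'\tau\,Q_{T'}(1;u)$. If $2C'\tau\le\varepsilon L$, we obtain $C_{T'}(b)\ge(1-2\varepsilon)\bar\delta_T$. Combining this with Step 2 and letting $\varepsilon\to0$ proves part 1.

### 2.2 The case $\rho>0$

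Since $\|y(T)\|\ge e^{-\rho T}\|Pu\|$,
$$C_T(a)\le e^{2\rho T}K(a)\qquad(a\in\mathcal U).\tag{6}$$
This gives the first inequality of (2).

Now let $a$ maximize $K$. Put $M=\kappa e^{2\rho T}$ and $B=L\gamma_{\rho'}(T)$. Using $\int_T^\infty\|y\|^2\le\|y(T)\|^2/(2\rho)$, we have
$$Q_T(a;u)\ge M\|Py(T)\|^2-\frac{\|y(T)\|^2}{2\rho},\qquad Q_T(L;u)\ge B\|(1-P)y(T)\|^2.$$
With $\varepsilon=M/(M+B)$, it follows that
$$C_T\big((1-\varepsilon)a+\varepsilon L\big)\ge\frac{MB}{M+B}-\frac1{2\rho}\ge M-\frac{M^2}B-\frac1{2\rho}.$$
Together with part 1, this proves (2).

Suppose that $P$ has rank one and $\phi_1\ne0$ a.e. Testing with $u=\phi_1$ gives $L\le2\rho\kappa\le\sigma^*$. By (2), formula (1) is equivalent to $2\rho\kappa=\sigma^*$. If $|\phi_1|$ is constant, then $\sigma^*=L$ and equality holds.

Conversely, assume equality and let $a$ maximize $K$. Then $\int a|\phi_1|^2=\sigma^*$, and $\phi_1$ attains the infimum defining $K(a)$. Varying $\phi_1$ by complex multiples of $\phi_j$ gives
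$$\frac1{\lambda_1+\bar\lambda_j}\int_\Omega a\,\phi_1\cdot\bar\phi_j=0\qquad(j\ge2).$$
Thus $a\phi_1=\sigma^*\phi_1$, so $a\equiv L=\sigma^*$. Testing the maximality of $\sigma^*$ with $L\pm h$, for small bounded $h$ of mean zero, shows that $|\phi_1|$ is constant.

### 2.3 The case $\rho\le0$

After reversing time, $C_T(a)$ is the infimum of $\int_0^T\int a|e^{tA}v|^2$ over unit vectors $v$ that are finite sums of modes. The space $Z$ is finite-dimensional. Expanding in modes shows that the limit defining $K$ exists, uniformly in $a\in\mathcal U$ and in unit $v\in Z$. Therefore
$$C_T(a)/n_T\le K(a)+o(1)\quad\text{uniformly on }\mathcal U.\tag{7}$$
Also $\kappa\ge K(L)>0$.

For the lower bound, write $v=v_0+v_1$ with $v_0\in Z$ and $v_1\perp Z$. Put $z_i(t)=e^{tA}v_i$ and $U_i=\int_0^T\|z_i\|^2$. Take $s=\sqrt T$ if $\rho<0$, and $s=T-\sqrt T$ if $\rho=0$. Mode by mode, and uniformly in $v$,
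$$\int_s^T\|z_0\|^2\le o(1)U_0,\qquad\int_0^s\|z_1\|^2\le o(1)U_1.$$
Cauchy–Schwarz on $(0,s)$ and on $(s,T)$ gives $\int_0^T\|z_0\|\|z_1\|\le o(1)(U_0+U_1)$.

Let $a$ maximize $K$ and fix $\varepsilon\in(0,1)$. For large $T$,
$$\int_0^T\!\!\int_\Omega\big((1-\varepsilon)a+\varepsilon L\big)|z_0+z_1|^2\ge(1-\varepsilon)(\kappa-o(1))\,n_T\|v_0\|^2+\frac{\varepsilon L}2U_1.$$
Here $U_1\ge T\|v_1\|^2$ if $\rho<0$, and $U_1\ge\gamma_{\rho'}(T)\|v_1\|^2$ if $\rho=0$. In both cases the coefficient grows faster than $n_T$. Hence $\liminf\bar\delta_T/n_T\ge(1-\varepsilon)\kappa$, which proves part 3.

The assertion about cluster points follows from (6), (7) and the upper semicontinuity of $K$. ∎

## 3. Three lemmas for heat operators

Let $\mathcal E$ be the form domain of $A$. It is $H^1_0(\Omega)$ in the Dirichlet case, where we set $\beta=0$, and $H^1(\Omega)$ otherwise. The form of $A$ is $\int\nabla u\cdot\nabla v+\mathfrak b(u,v)$, where
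$$\mathfrak b(u,v)=\int_\Omega Vuv+\beta\int_{\partial\Omega}uv.$$
The space $X$ is the dual of $\mathcal E$.

For $h\in L^\infty$ and $0<T\le\infty$, the bilinear form
$$Q_T(h;u,v)=\int_0^T\!\!\int_\Omega h\,(e^{-tA}u)(e^{-tA}v)$$
is bounded on $X$, with norm at most $\|h\|_\infty$. By density, the infima defining $C_T$ and $K$ may be taken over $X$. Moreover $G_h:X\to\mathcal E$ is bounded, and
$$\langle G_hu,v\rangle=Q_\infty(h;u,v),\qquad(A+\lambda_j)G_h\phi_j=h\phi_j.\tag{8}$$

For $u\in X$ and $t>0$, the function $e^{-tA}u$ belongs to $C^\infty(\overline\Omega)$. It is analytic in $\Omega$, because $\cosh(s\sqrt A)e^{-tA}u$ solves the equation
$$(-\partial_s^2-\Delta+V)W=0,\tag{9}$$
which is elliptic with analytic coefficients. In particular, **if $u\ne0$, then $e^{-tA}u\ne0$ a.e. in $\Omega$.**

We call $a\in\mathcal U$ *optimal* if it maximizes $C_T$, or $K$ when $T=\infty$.

### 3.1 A saddle point shared by all maximizers

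**Lemma 1.** *Let $0<T\le\infty$. There are $\mu>0$ and a nonempty, at most countable family of nonzero $f_k\in X$, with $\sum\|f_k\|_X^2<\infty$, having the following properties. Put*
$$y_k(t)=e^{-tA}f_k,\qquad\Psi=\sum_k\int_0^Ty_k^2\,dt.$$
*Every optimal $a$ maximizes $\int a\Psi$ over $\mathcal U$ and satisfies*
$$a=1\text{ a.e. on }\{\Psi>\mu\},\qquad a=0\text{ a.e. on }\{\Psi<\mu\}.\tag{10}$$
*If $T<\infty$, every optimal $a$ also satisfies*
$$Q_T(a;f_k,v)=\bar\delta_T\langle y_k(T),e^{-TA}v\rangle\qquad\text{for all }k\text{ and }v\in X.\tag{11}$$
*If $T=\infty$, the family consists of one element $f$, with $\langle f,\phi_1\rangle=1$, and every optimal $a$ satisfies*
$$G_af=\kappa\phi_1.\tag{12}$$

*Proof.* We use Sion's minimax theorem [9]: for a separately continuous concave–convex function on a product of convex sets, the first of which is compact, $\max\inf=\inf\max$.

Let $T=\infty$. Then $\kappa$ is the infimum of $J(u)=\max_{a\in\mathcal U}Q_\infty(a;u)$ over the hyperplane $\{\langle u,\phi_1\rangle=1\}$ of $X$. The function $J$ is convex and continuous, and $J(u)\ge L\|u\|_X^2$. So it has a minimizer $f$. For an optimal $a$,
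$$\kappa\le Q_\infty(a;f)\le J(f)=\kappa.$$
Thus $a$ maximizes $\int a\Psi$, and $f$ minimizes $Q_\infty(a;\cdot)$ on the hyperplane. The latter fact gives (12).

Let $T<\infty$. Let $B_a$ and $E$ be the nonnegative operators on $X$ representing the forms $Q_T(a;u)$ and $\|e^{-TA}u\|^2$. The operator $E$ is compact. Let $\mathcal R$ be the convex set of nonnegative trace-class operators $R$ on $X$ with $\operatorname{tr}(ER)=1$.

Diagonalizing $R$ shows that $C_T(a)=\inf_{\mathcal R}\operatorname{tr}(B_aR)$. It also shows that $\operatorname{tr}(B_aR)$ is the integral of $a$ against an $L^1$ function. By the minimax theorem, $\bar\delta_T=\inf_{\mathcal R}J$, where
$$J(R)=\max_{a\in\mathcal U}\operatorname{tr}(B_aR)\ge L(1-e^{-2\lambda_1T})\operatorname{tr}R.$$

A minimizing sequence is bounded in the trace class, which is the dual of the compact operators. Let $R$ be a weak-\* limit of a subsequence. Then $R\in\mathcal R$, since $E$ is compact. For an orthonormal basis $(e_n)$ of $X$,
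$$\operatorname{tr}(B_aR)=\sum_n\big(RB_a^{1/2}e_n,B_a^{1/2}e_n\big)_X,$$
so Fatou's lemma gives $J(R)\le\bar\delta_T$.

Write $R=\sum f_k\otimes f_k$ with $f_k\ne0$. For an optimal $a$,
$$\bar\delta_T\ge J(R)\ge\sum_kQ_T(a;f_k)\ge\bar\delta_T\sum_k\|y_k(T)\|^2=\bar\delta_T.$$
So $a$ maximizes $\int a\Psi$, and each $f_k$ attains the infimum defining $C_T(a)$. This gives (11).

In both cases, choose $\mu$ with $|\{\Psi>\mu\}|\le L|\Omega|\le|\{\Psi\ge\mu\}|$. Then $\mu>0$, because $\Psi>0$ a.e. The bathtub principle gives (10). ∎

### 3.2 A rigidity lemma

The next lemma combines the elliptic extension of [7] with Kannai's transmutation formula [10]. It is related to the irregularity of the data that generate minimal null controls, proved for one-dimensional boundary control by Micu and Zuazua [11].

**Lemma 2.** *Let $h\in L^\infty$ vanish a.e. on a nonempty open set $O\subset\Omega$. Suppose that $G_hu=e^{-\tau A}z$, where $u\in X$, $z\in L^2$ and $\tau>0$. Then $z=0$, and $G_he^{-tA}u=0$ a.e. on $O$ for all $t\ge0$.*

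*Proof.* For $s\in\mathbb R$, define
$$W(s)=\sum_j\langle u,\phi_j\rangle\cos(s\sqrt{\lambda_j})\,G_h\phi_j,\qquad F(s)=\cosh(s\sqrt A)e^{-\tau A}z.$$
Since $G_h$ is bounded from $X$ to $\mathcal E$, the series converges in $L^2(\Omega)$, uniformly in $s$. By (8), each of its terms solves (9) in $\mathbb R\times O$. So $W$ solves (9) there, as does $F$.

Thus $W-F$ is analytic in $\mathbb R\times O$. It is even in $s$ and vanishes at $s=0$. By (9), all its $s$-derivatives vanish at $s=0$. Hence $W=F$ in $\mathbb R\times O$.

For $0<t<\tau$, integrate this identity against $(4\pi t)^{-1/2}e^{-s^2/4t}ds$. This is allowed because $W$ is bounded in $L^2$ and $\|F(s)\|\le e^{s^2/4\tau}\|z\|$. We get
$$G_he^{-tA}u=e^{-(\tau-t)A}z\quad\text{in }L^2(O).$$
The left side is bounded and holomorphic for $\operatorname{Re}t>0$. The right side is bounded and holomorphic for $\operatorname{Re}t<\tau$. Together they define a bounded entire function, which tends to zero as $t\to+\infty$. By Liouville's theorem it vanishes identically. In particular $e^{-\tau A}z=0$ on $O$, so $z=0$. ∎

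### 3.3 An injectivity lemma

The level set $\{\Psi=\mu\}$ may have positive measure, so (10) does not determine $a$. The following lemma supplies the missing information.

**Lemma 3.** *Let $T,f_k,\Psi,\mu$ be as in Lemma 1. Suppose that $h\in L^\infty$ satisfies*
$$h(\Psi-\mu)=0\ \text{a.e.},\qquad Q_T(h;f_k,v)=0\quad\text{for all }k\text{ and }v\in X.$$
*Then $h=0$.*

*Proof.* **Step 1: localization.** The function $\Psi:\Omega\to[0,\infty]$ is a supremum of continuous functions. So $O=\{\Psi>\mu\}$ is open, and $h=0$ a.e. on $O$. Put
$$\mathcal E_O=\{v\in\mathcal E:v=0\text{ a.e. on }O\}.$$
This closed subspace is stable under multiplication by $C^\infty(\overline\Omega)$. Define
$$p_k(t)=\int_t^Te^{-(s-t)A}\big(hy_k(s)\big)ds.$$
Since $hy_k\in L^2((0,T)\times\Omega)$, we have $p_k\in H^1(0,T;L^2)\cap L^2(0,T;D(A))$, with norm at most $C\|f_k\|_X$. In particular $p_k$ is continuous with values in $\mathcal E$. It satisfies
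$$-\partial_tp_k+Ap_k=hy_k,\qquad p_k(0)=0,\qquad p_k(T)=0.\tag{13}$$
The condition at $0$ is the second hypothesis of the lemma. When $T=\infty$, the last condition holds as a limit, and both $p_k$ and $y_k$ decay exponentially.

We also have
$$p_k(t)=G_hy_k(t)-e^{-(T-t)A}G_hy_k(T),$$
where the last term is absent if $T=\infty$. If $O\ne\emptyset$, we can therefore apply Lemma 2 to the equation $p_k(0)=0$. We take $z=G_hy_k(T)$ if $T<\infty$, and $z=0$ if $T=\infty$. This gives
$$p_k(t)\in\mathcal E_O\quad\text{for all }t.$$
If $O=\emptyset$, the same statement is trivial.

**Step 2: a potential for $h$.** There is $H\in\mathcal E_O$ such that
$$\int\nabla H\cdot\nabla v=\int hv\qquad(v\in\mathcal E_O).\tag{14}$$
Indeed, Poincaré's inequality holds on $\mathcal E_O$ unless $\mathcal E_O=H^1(\Omega)$. In that case the Neumann compatibility condition holds, since
$$\mu\int h=\int h\Psi=\sum_kQ_T(h;f_k,f_k)=0.$$
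Both $H$ and $\nabla H$ vanish on $O$, and $\Psi\le\mu$ outside $O$. Hence
$$\sum_k\int_0^T\!\!\int_\Omega y_k^2\,(H^2+|\nabla H|^2)\le\mu\|H\|_{H^1}^2.\tag{15}$$

**Step 3: a sum of squares.** Fix $k$ and drop the index. Test (13) with $p$, and use (14) with $v=yp$. For a.e. $t>0$,
$$-\frac12\frac d{dt}\|p\|^2+\|\nabla p\|^2+\mathfrak b(p,p)=\int\nabla H\cdot(y\nabla p+p\nabla y).$$
Next, test (13) with $Hy$ and the equation for $y$ with $Hp$. The latter is legitimate because $y(t)\in C^\infty(\overline\Omega)$ and $Hp\in W^{1,1}$. The potential and boundary terms cancel, leaving
$$\frac d{dt}\int Hyp+\int hHy^2=\int\nabla H\cdot(y\nabla p-p\nabla y).$$
Adding the two identities gives
$$\frac d{dt}\int\Big(Hyp-\frac{p^2}2\Big)+\|\nabla p\|^2-2\int y\nabla H\cdot\nabla p+\mathfrak b(p,p)+\int hHy^2=0.\tag{16}$$

By (15) and the bound on $p_k$, all terms after the first are integrable on $(0,T)$, and their integrals are absolutely summable in $k$.

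The quantity differentiated in (16) vanishes at $T$. It also tends to zero along some sequence $t\downarrow0$. To see this, note that $\|p(t)\|\le C\sqrt t$, because $p(0)=0$ and $p\in H^1(0,T;L^2)$. Moreover $\liminf_{t\downarrow0}t\|Hy(t)\|^2=0$ by (15).

We integrate (16) and sum over $k$. The last term contributes
$$\int hH\Psi=\mu\int hH=\mu\int|\nabla H|^2.$$
Completing the square, we obtain
$$\sum_k\int_0^T\Big(\|\nabla p_k-y_k\nabla H\|^2+\mathfrak b(p_k,p_k)\Big)dt+\int_{\Omega\setminus O}(\mu-\Psi)|\nabla H|^2=0.$$
Every term is nonnegative. By continuity in time, for all finite $t\in(0,T]$,
$$\nabla p_k(t)=y_k(t)\nabla H,\qquad\mathfrak b(p_k(t),p_k(t))=0.\tag{17}$$

**Step 4: the case $T<\infty$.** At $t=T$, (17) gives $y_k(T)\nabla H=0$, so $\nabla H=0$. Then (17) and $\lambda_1>0$ give $p_k\equiv0$. By (13), $hy_k=0$, and so $h=0$.

**Step 5: the case $T=\infty$.** As $t\to\infty$, $e^{\lambda_1t}y(t)\to\phi_1$ uniformly on $\overline\Omega$. Hence $e^{\lambda_1t}p(t)\to w:=G_h\phi_1$ in $\mathcal E$. From Step 1 and (17),
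$$w\in\mathcal E_O,\qquad\nabla w=\phi_1\nabla H,\qquad Vw=0,\qquad\beta w|_{\partial\Omega}=0.$$
Test the equation $(A+\lambda_1)w=h\phi_1$ with $w\phi_1$, and use (14):
$$\begin{aligned}\int\nabla w\cdot\nabla(w\phi_1)+\lambda_1\int w^2\phi_1&=\int\nabla H\cdot\nabla(w\phi_1^2)\\&=\int\nabla w\cdot\nabla(w\phi_1)+\int w\nabla w\cdot\nabla\phi_1.\end{aligned}$$
By Green's formula, the last integral equals $\frac12\int\nabla(w^2)\cdot\nabla\phi_1=\frac{\lambda_1}2\int w^2\phi_1$. Therefore $\int w^2\phi_1=0$. Since $\phi_1>0$, we get $w=0$, and then $h=0$. ∎

## 4. Proof of Theorem B

**Uniqueness.** Let $a$ and $a'$ be optimal for the same $T\in(0,\infty]$. By Lemma 1, $h=a-a'$ satisfies the hypotheses of Lemma 3. So $a=a'$.

**Full support.** Suppose that an optimal $a$ vanishes a.e. on a nonempty open set. If $T=\infty$, (12) reads $G_af=e^{-A}z$ with $z=\kappa e^{\lambda_1}\phi_1\ne0$. If $T<\infty$, (11) reads
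$$G_af_k=e^{-TA}z,\qquad z=G_ay_k(T)+\bar\delta_T\,y_k(T).$$
Here $z\ne0$, since $\langle z,y_k(T)\rangle\ge\bar\delta_T\|y_k(T)\|^2>0$. Both cases contradict Lemma 2. This proves part 1.

**Convergence and stability.** Weak-\* convergence follows from Theorem A and the uniqueness of $a_\infty$. Take $f,\Psi,\mu$ from Lemma 1 with $T=\infty$. By Lemma 3, $N$ is a norm.

Let $a\in\mathcal U$, $h=a-a_\infty$ and $X_0=\{v\in X:\langle v,\phi_1\rangle=0\}$. Put
$$I=\int|\Psi-\mu||h|,\qquad S=\sup\{Q_\infty(h;f,v):v\in X_0,\ \|v\|_X\le1\}.$$
By (10) and $\int h=0$, we have $Q_\infty(h;f,f)=-I$. For $v\in X_0$, (12) gives $Q_\infty(a_\infty;f,v)=0$. Therefore
$$K(a)\le Q_\infty(a;f+v)\le\kappa-I+2Q_\infty(h;f,v)+\|v\|_X^2.$$
Minimizing over $v\in X_0$ yields $\kappa-K(a)\ge I+S^2$.

Since $X=\mathbb Rf\oplus X_0$, (8) gives $\|G_hf\|_{H^1}\le C(I+S)$. Also $I\le\|\Psi-\mu\|_{L^1}$. Hence $N(h)^2\le C(I+S^2)$, which is the first estimate in (3). The second follows from it, because (6) and (2) give
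$$K(a_T)\ge e^{-2\lambda_1T}\delta_T=\kappa-O(e^{-2\theta T}).$$

Now consider the subspace of those $\psi\in L^1$ for which $|\int h\psi|\le C_\psi N(h)$ for all $h\in L^\infty$. It contains $b(\Psi-\mu)$ for every $b\in L^\infty$, and $\int_0^\infty(e^{-tA}f)(e^{-tA}v)dt$ for every $v\in X$. Any $h\in L^\infty$ that annihilates it has $N(h)=0$, so $h=0$. By the Hahn–Banach theorem the subspace is dense. This proves part 2.

**The expansion.** We use the following result of Apraiz, Escauriaza, Wang and Zhang [12]: for the Dirichlet Laplacian on a bounded smooth domain, $C_T(1_\omega)>0$ whenever $T>0$ and $|\omega|>0$. Applied to a superlevel set of $a_\infty$, it gives $C_1(a_\infty)>0$.

Put
$$S_T=e^{-T(A-\lambda_1)},\quad\eta_1=e^{-2\lambda_1T},\quad\eta_2=e^{-2(\lambda_2-\lambda_1)T},\quad m=Q_\infty(a_\infty;\phi_1),\quad n=\|P_2f\|.$$
For every $a\in\mathcal U$,
$$e^{-2\lambda_1T}C_T(a)=\inf_{u\ne0}\frac{Q_\infty(a;u)-\eta_1Q_\infty(a;S_Tu)}{\|S_Tu\|^2}.\tag{18}$$

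For the upper bound, take $a=a_T$ and $u=f$. Then $Q_\infty(a_T;f)\le\kappa$ by Lemma 1. Also $Q_\infty(a_T;S_Tf)\to m$ by part 2, and $\|S_Tf\|^2=1+(n^2+o(1))\eta_2$. Thus
$$e^{-2\lambda_1T}\delta_T\le\frac{\kappa-(m+o(1))\eta_1}{1+(n^2+o(1))\eta_2}.\tag{19}$$

For the lower bound, take $a=a_\infty$. By homogeneity and density, it suffices to consider $u=f+v$ with $v\in X_0$. Put $s=Q_\infty(a_\infty;v)^{1/2}$. Then $Q_\infty(a_\infty;u)=\kappa+s^2$ by (12).

Since $C_1(a_\infty)>0$, we have $\|e^{-A}v\|\le Cs$. So $\|S_Tv\|\le C\sqrt{\eta_2}\,s$ for $T\ge1$. Young's inequality now gives, with every $o(1)$ independent of $v$,
$$Q_\infty(a_\infty;S_Tu)\le m+o(1)+o(1)s^2,$$
$$\|S_Tu\|^2\le1+\eta_2\,(n+o(1)+Cs)^2\le1+(n^2+o(1))\eta_2+o(1)s^2.$$
For large $T$, the quotient in (18) is therefore at least
$$\frac{\kappa-(m+o(1))\eta_1+s^2/2}{1+(n^2+o(1))\eta_2+o(1)s^2},$$
and this expression is smallest at $s=0$. Together with (19), this gives
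$$e^{-2\lambda_1T}\delta_T=\kappa-m\eta_1-\kappa n^2\eta_2+o(\eta_1+\eta_2).$$
Since $m=\frac1{2\lambda_1}\int a_\infty\phi_1^2>0$, part 3 follows. ∎

## 5. Proof of Theorem C

For $0<\alpha<1$, $A$ is a heat operator, so (H1) and (H2) hold. We have $\phi_1''=(1+\alpha\cos x-\lambda_1)\phi_1$ and $\phi_1'(0)=\phi_1'(\pi)=0$. So $\phi_1''$ changes sign exactly once, from positive to negative. Hence $\phi_1'>0$ on $(0,\pi)$, which gives (H$_L$).

We construct the maximizer by solving the optimality system with a constant $\Psi$.

**Step 1: function spaces.** Let $\mathcal W$ and $\mathcal W_2$ be the spaces of real series $u=\sum_{j\ge0}u_j\cos jx$ with the norms $\sum|u_j|$ and $\sum(1+j^2)|u_j|$. Then $\mathcal W$ is a Banach algebra embedded in $C([0,\pi])$, and
$$\|uv\|_{\mathcal W_2}\le\|u\|_{\mathcal W_2}\|v\|_{\mathcal W}+\|u\|_{\mathcal W}\|v\|_{\mathcal W_2}.$$

Let $A_0=1-\partial_x^2$. Termwise computation shows that $u\mapsto e^{-tA_0}u$ is bounded from $\mathcal W$ to
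$$Y=C_b([0,\infty);\mathcal W)\cap L^1(0,\infty;\mathcal W_2).$$
By Duhamel's formula and a Neumann series, the same holds for $u\mapsto y=e^{-tA}u$ when $\alpha$ is small, with norm-continuous dependence on $\alpha$. For small $\alpha$, $A:\mathcal W_2\to\mathcal W$ is also an isomorphism. Integration by parts in time gives
$$G_au=A^{-1}\Big(au-\int_0^\infty e^{-tA}\big(aAy(t)\big)dt\Big).$$
Hence the bilinear map $(a,u)\mapsto G_au$ and the quadratic map $u\mapsto\int_0^\infty y^2dt$ are bounded, with arguments in $\mathcal W$ and values in $\mathcal W_2$. Both depend norm-continuously on $\alpha$.

Put $S_t=e^{-t(A-\lambda_1)}$ and $S_\infty=P$. The bound $\|u\|_{\mathcal W_2}\le C\|A^2u\|$ gives, uniformly for small $\alpha$,
$$\|S_t-P\|_{\mathcal W\to\mathcal W_2}\le Ce^{-(\lambda_2-\lambda_1)t}\qquad(t\ge1).\tag{20}$$
Since $\lambda_1$ is simple, $P:\mathcal W\to\mathcal W_2$ depends continuously on $\alpha$. As $\alpha\to0$, we have $\lambda_1\to1$ and $\lambda_2\to2$.

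**Step 2: solving the optimality system.** For $1\le T\le\infty$, define $\mathcal F_{\alpha,T}:\mathcal W\times\mathcal W\times\mathbb R\to\mathcal W_2\times\mathcal W_2\times\mathbb R$ by
$$\mathcal F_{\alpha,T}(a,u,c)=\Big(\int_0^Te^{-tA}(ay)\,dt-cS_{2T}u,\ \ \int_0^Ty^2dt-\frac12,\ \ \frac1\pi\int_0^\pi a-L\Big).$$
These maps lie in the Banach space of continuous polynomial maps of degree at most two. In that space, Step 1 shows that $\mathcal F_{\alpha,\infty}\to\mathcal F_{0,\infty}$ as $\alpha\to0$. By (20),
$$\|\mathcal F_{\alpha,T}-\mathcal F_{\alpha,\infty}\|\le Ce^{-2\theta T}.\tag{21}$$

The map $\mathcal F_{0,\infty}$ vanishes at $(L,1,L/2)$. Its differential there sends $(\dot a,\dot u,\dot c)$ to
$$\Big((A_0+1)^{-1}\dot a+\frac L2(A_0^{-1}-P)\dot u-\dot c,\ \ 2(A_0+1)^{-1}\dot u,\ \ \frac1\pi\int_0^\pi\dot a\Big).$$
This is an isomorphism. The second component determines $\dot u$. The third component and the mean of the first determine $\dot c$. The first component then determines $\dot a$.

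Apply the implicit function theorem, with the polynomial map itself as the parameter. For small $\alpha$ and $T_0\le T\le\infty$, we get a zero $(a,u,c)$ of $\mathcal F_{\alpha,T}$ close to $(L,1,L/2)$. It depends in a Lipschitz way on the map. In particular, we may assume that $\frac L2\le a\le\frac{1+L}2$, $u>0$ and $c\le L$. Then $a\in\mathcal U$.

**Step 3: this solution is the maximizer.** Let $T<\infty$ and $\Gamma=ce^{2\lambda_1T}$. The first equation says that $u$ lies in the kernel of the symmetric bilinear form associated with
$$\mathfrak q(v)=Q_T(a;v)-\Gamma\|e^{-TA}v\|^2.$$
For $v\perp\phi_1$ we have $Q_T(a;v)\ge\frac L2\gamma_{\lambda_2}(T)\|e^{-TA}v\|^2$. So $\mathfrak q\ge0$ on $\phi_1^\perp$, after increasing $T_0$ if necessary. Since $\langle u,\phi_1\rangle\ne0$, it follows that $\mathfrak q\ge0$ everywhere. Thus $C_T(a)=\Gamma$.

The second equation says that $\int_0^Ty^2dt$ is constant in $x$. So for every $a'\in\mathcal U$,
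$$C_T(a')\le\frac{Q_T(a';u)}{\|y(T)\|^2}=\frac{Q_T(a;u)}{\|y(T)\|^2}=\Gamma.$$
By Theorem B, $a=a_T$. By (21) and the Lipschitz dependence, $a_T$ converges in $\mathcal W$ at the rate $O(e^{-2\theta T})$. Its limit is $a_\infty$, again by Theorem B.

Finally, the unique maximizer $a_T$ is not a characteristic function, and $\delta_T=\bar\delta_T$. So no set attains $\delta_T$. By Theorem A there are admissible sets $\omega_n$ with $C_T(1_{\omega_n})\to C_T(a_T)$, whereas
$$\|1_{\omega_n}-a_T\|_{L^1}\ge\frac\pi2\min(L,1-L).$$
This rules out the quadratic $L^1$ estimate. ∎
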